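# A Bounded Solovay Theorem and Games Between Agents with Unequal Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded forms of Löb's theorem show that programs searching for short proofs about each other can cooperate. We determine the full modal logic of such searches. Under a simple stopping rule, provability within a computable length bound obeys Gödel–Löb logic verbatim. A well-spaced family of such bounds obeys exactly Japaridze's polymodal logic GLP, and both of Solovay's completeness theorems hold for these decidable predicates. We then give one rule that computes the outcome of every finite system of mutually referring proof searches with well-separated budgets. Evaluating the rule is PSPACE-complete. Applied to proof-based utility maximizers, it shows that a simultaneous game is played by backward induction, with the players moving in order of increasing resources.

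## 1 Background and Overview

We start from a game between two programs whose resources differ. We then develop the logic needed for games of this kind, and return to solve them.

### 1.1 The Example of DUPOC vs CUPOD

In an open-source Prisoner's Dilemma, each player is a program that reads the other's code and returns C (cooperate) or D (defect). Critch (2016) proved that the first agent below cooperates with itself when its budget is large. He called it FairBot. The names used here come from Critch, Dennis and Russell (2022), who also study its mirror image.

```
def DUPOC_f(Opponent):
    if "Opponent(DUPOC_f) = C" has a proof of length <= f:
        return C
    return D

def CUPOD_g(Opponent):
    if "Opponent(CUPOD_g) = D" has a proof of length <= g:
        return D
    return C
```

What happens when the two meet? With equal budgets the outcome is (D,C), by a symmetry argument (Duclaux et al. 2026). We will see that it is (D,D) when $g$ is much larger than $f$, and (C,C) when $f$ is much larger than $g$. So a single provability operator, which forgets the budgets, cannot predict how bounded agents behave.

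### 1.2 A Rule for Outcomes

Suppose that a match involves finitely many proof searches. Each search has a *target*, the statement it tries to prove, and each target is a Boolean combination of claims that various searches succeed. Sort the searches into levels by budget, and run the following procedure, reading ON as "succeeds".

```
def Outcome(searches):
    mark every search ON
    while some ON search has a false target:
        let i be the lowest level containing such a search
        turn OFF all such searches on level i
        turn ON every search above level i
    return the marks
```

**Theorem (Outcomes, informal).** *If the budgets are large and well separated, the searches that succeed are exactly those that this procedure leaves ON.*

In the example, each target says that the other search fails. Both targets are false at the start, so the search with the smaller budget is turned OFF, and the procedure then stops.

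### 1.3 Solovay's Theorem

Solovay (1976) proved that the modal principles of provability in Peano Arithmetic are exactly the theorems of Gödel–Löb logic, GL. Critch (2016) ends by suggesting that every theorem of GL may have a resource-bounded analog. We prove this, together with its converse and its extension to many budgets.

The obstacle is that combining two proofs within a budget can give a proof that exceeds it. We remove the obstacle by letting a search raise its budget until one increase brings nothing new. We call this a *patient* search.

**Theorem (Bounded Solovay, informal).** *Read $[i]p$ as "the $i$-th patient search proves $p$", where the searches start from well-spaced budgets. The modal principles that are provable for all large budgets are exactly the theorems of GLP. Those that are true for all large budgets are exactly the consequences of GLP and the soundness scheme $[i]p\to p$.*

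Japaridze (1986) introduced GLP for a hierarchy of provability notions of increasing undecidability. Here every notion in the hierarchy is decidable. A version for ordinary fixed budgets follows as Corollary 8.

### 1.4 Comparison to previous work

Barasz et al. (2014) compute the outcomes of games between unbounded "modal agents" using GL. With only one level, our rule reduces to their evaluation along a Kripke chain. Critch (2016), Critch, Dennis and Russell (2022), and Duclaux et al. (2026) settle particular pairings and families of bounded agents. I know of no earlier general rule for unequal budgets, and no earlier completeness theorem for GLP under length-bounded provability.

Our completeness proof adapts Solovay's self-referential walk, with one phase per modality as in Japaridze (1986) and Beklemishev (2011). The finite frame is a version of those of Beklemishev (2010). The stopping rule uses the pigeonhole idea behind the gap theorem (Borodin 1972). Proposition 11 parallels the theorem of Pakhomov (2014) that the variable-free fragment of GLP is PSPACE-complete. The provability logic of bounded *arithmetic* (Berarducci and Verbrugge 1993) is a different problem, which we do not address.

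### 1.5 Long-Term Relevance

Programs that reason about each other will seldom have equal resources. Informal work in decision theory has suggested that the stronger reasoner can be at a disadvantage. Examples are Drescher's "agent simulates predictor" problem, discussed in terms of proof lengths by Slepnev (2011), and the notion of "logical time" (Demski 2018). Theorem 12 makes this exact for a natural class of agents in every finite game.

## 2 Fundamentals

### 2.1 Proof Systems

We work in Peano Arithmetic (PA), take its theorems to be true, and measure proofs in characters. Unless one is named, our results hold for both of the following calculi. Each comes with a function $\mathcal E$.

- The *ordinary system* is a standard Hilbert calculus with binary numerals. Here $\mathcal E(t)=2^t$.
- The *evaluating system* also admits any line "$M$ accepts $n$" followed by a tag of $t$ marks, provided that the program $M$ accepts $n$ within $2^t$ steps. The tag counts toward the length of the proof but is not part of the sentence proved. Here $\mathcal E(t)=t$.

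The second system models a prover that can run a computation instead of transcribing it. The two systems have the same theorems. In both, all proofs of length at most $a$ can be generated and checked in $2^{O(a)}$ steps.

### 2.2 Notation

A *formula* is an arithmetical formula whose only possible free variable is a size parameter $k$. We write
$$\vdash\varphi \quad\text{to mean that, for some }\hat k,\text{ PA proves }\forall k>\hat k\ \varphi.$$
The expression $\Box_a\varphi$ says in arithmetic that $\varphi$, with the numeral of $k$ substituted, has a proof of length at most $a$. If $h$ is a computable function of $k$, then $\Box_h\varphi$ refers to $h$ through its program. Constants $c,c'$ may depend on the formulas and programs at hand, but not on $k$.

A *budget* is a computable function $f$ such that, for some $c$,
$$\vdash\ \text{“}f(k)\ge k,\text{ and }f(k)\text{ is computed within }2^{cf(k)}\text{ steps.”}$$
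We write $f\ll g$ if $\vdash\mathcal E(cf)\le g$ for every $c$. For example, $k\ll k\lg k$ in the evaluating system, and $k\ll 2^{k^2}$ in the ordinary one. Our growth conditions are always required to be provable; Levine (2026) points out the need for this in bounded Löb arguments.

We use the parametric diagonal lemma (Critch 2016): for any $G(n,k)$ there is a formula $\psi$ such that PA proves $\forall k\,(\psi\leftrightarrow G(\ulcorner\psi\urcorner,k))$. We also use its counterpart for programs, the recursion theorem.

### 2.3 Basic Properties of $\Box_a$

Put $\ell=2^{\lceil\sqrt{\lg k}\rceil}$. Every power of $\lg k$ is eventually below $\ell$, and every power of $\ell$ is eventually below $k^{1/3}$.

**Property 1 (Necessitation).** If $\vdash\varphi$, then $\vdash\Box_\ell\varphi$.

**Property 2 (Distribution).** For some $c$, $\ \vdash\forall a\ge\ell\ \big(\Box_a(\varphi\to\psi)\wedge\Box_a\varphi\to\Box_{ca}\psi\big)$.

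**Property 3 (Inner Necessitation).** $\vdash\Box_\ell\varphi\to\Box_{k^{1/3}}\Box_\ell\varphi$.

**Property 4 (Computation).** For every program $M$ there is $c$ such that
$$\vdash\forall t\ge k\ \big(M\text{ accepts }k\text{ within }2^t\text{ steps}\to\Box_{\mathcal E(ct)}(M\text{ accepts }k)\big).$$

For Property 1, specialize a fixed proof to the numeral of $k$ and verify $k>\hat k$. This adds a number of characters polynomial in $\lg k$. For Property 2, concatenate the two proofs and append the conclusion.

In the ordinary system, Properties 3 and 4 are instances of a standard fact: provably in PA, a given computation, such as the checking of a given proof, can be verified by a proof of polynomial length (Buss 1986, Ch. 7; Pudlák 1998, §6). In the evaluating system, a single tagged line performs the verification. For Property 3 that line runs the whole search up to length $\ell$, so its tag has length $O(\ell)$.

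**Lemma 1 (Closure).** *If $\vdash\varphi_1\wedge\dots\wedge\varphi_r\to\psi$, then for some $c$,*
$$\vdash\forall a\ge\ell\ (\Box_a\varphi_1\wedge\dots\wedge\Box_a\varphi_r\to\Box_{ca}\psi).$$

*Proof.* Apply Property 1 to the iterated implication, and then apply Property 2 $r$ times. ∎

Let $h$ be a provably total computable function with $\vdash h\ge k$. Say that $\varphi$ is *recognized within $h$* if, for some program $M$ and some $c$,
$$\vdash\varphi\leftrightarrow M\text{ accepts }k\qquad\text{and}\qquad\vdash\varphi\to M\text{ accepts }k\text{ within }2^{ch}\text{ steps}.$$
Nothing is required of the running time when $\varphi$ is false.

**Lemma 2 (Introspection).** *If $\varphi$ is recognized within $h$, then $\vdash\varphi\to\Box_{\mathcal E(ch)}\varphi$ for some $c$.*

*Proof.* Apply Property 4 and then Closure. Constant factors are absorbed because $c\,\mathcal E(t)\le\mathcal E(ct)$ for integers $c,t\ge1$. ∎

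The next lemma is Critch's theorem in the form we need.

**Lemma 3 (Bounded Löb).** *If $\vdash\Box_{\sqrt k}\,\theta\to\theta$, then $\vdash\theta$.*

*Proof.* Choose $\psi$ with $\vdash\psi\leftrightarrow(\Box_\ell\psi\to\theta)$. Property 3 and Closure give $\vdash\Box_\ell\psi\to\Box_{ck^{1/3}}\theta$. By the hypothesis, $\vdash\Box_\ell\psi\to\theta$, that is, $\vdash\psi$. Property 1 now gives $\vdash\Box_\ell\psi$, and hence $\vdash\theta$. ∎

## 3 A Patient Provability Predicate

### 3.1 Defining the Search

Let $N=\max(2,\lfloor\lg\lg\lg k\rfloor)$. Enumerate all formulas in order of length, and call the first $N$ of them *listed*. Any fixed formula is listed for all large $k$, provably so. (A more slowly growing $N$ would serve equally well.)

**Definition 4 (Patient search).** Given a budget $g$, put $t_0=g$ and $t_{j+1}=\mathcal E(Nt_j)$. Round $j$ of the search finds all listed formulas that have proofs of length at most $t_j$. The search stops after the first round $j\ge1$ that finds nothing new. For this $j$, put
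$$g^\circ=t_{j-1},\qquad\text{and also put}\qquad g^+=t_{N+1}.$$

Only $N$ formulas are listed, so the search stops with $j\le N+1$. Hence $g\le g^\circ\le g^+$, and $g^+$ is again a budget. The whole search takes $2^{O(g^+)}$ steps, and the rounds before the last take $2^{O(g^\circ)}$ steps. PA verifies these facts. The search treats formulas only as strings, so there is no circularity when a listed formula mentions $g^\circ$.

In the evaluating system, $g^+=N^{N+1}g$, which is eventually less than $g\lg k$. In the ordinary system, $g^+$ is a tower of exponentials of height about $N$.

The last round finds nothing new, and $N$ eventually exceeds every constant. So for every $\varphi$ and every $c$,
$$\vdash\Box_{\mathcal E(cg^\circ)}\varphi\to\Box_{g^\circ}\varphi.\tag{3.1}$$

Call budgets $g_0,g_1,\dots$ *spaced* if $\vdash g_i^+\le g_{i+1}$ for all $i$. Given such a sequence, write
$$[i]\varphi:=\Box_{g_i^\circ}\varphi.$$

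### 3.2 Basic Properties of $[i]$

The logic GLP has modalities $[0],[1],\dots$. Its rules are modus ponens and necessitation. Its axioms are the tautologies together with:

1. $[i](A\to B)\to([i]A\to[i]B)$;
2. $[i]([i]A\to A)\to[i]A$;
3. $[i]A\to[j]A$, for $i<j$;
4. $\neg[i]A\to[j]\neg[i]A$, for $i<j$.

It proves $[i]A\to[i][i]A$, and its fragment with one modality is GL (Boolos 1993). Let $\mathrm{GLP}^S$ be the closure under modus ponens of the theorems of GLP and all formulas $[i]A\to A$.

A *realization* assigns an arithmetical formula $p^*$ to each propositional variable $p$. It extends to all modal formulas by commuting with the connectives and setting $([i]A)^*=\Box_{g_i^\circ}A^*$.

**Proposition 5 (Soundness).** *If $\mathrm{GLP}\vdash A$, then $\vdash A^*$ for every realization. Moreover,*
$$\varphi\text{ is recognized within }g_i^\circ\quad\Longrightarrow\quad\vdash\varphi\to[i]\varphi.\tag{3.2}$$

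*Proof.* Statement (3.2) follows from Lemma 2 and (3.1). Necessitation follows from Property 1. Axiom 1 follows from Property 2 and (3.1). Axiom 3 holds because $g_i^\circ\le g_j^\circ$.

The formula $\neg[i]\varphi$ is recognized within $g_i^+$, by running the $i$-th search to its end. Since $g_i^+\le g_j^\circ$ for $j>i$, (3.2) gives Axiom 4.

The formula $[i]\varphi$ is recognized within $g_i^\circ$. To see this, run the $i$-th search and accept as soon as $\varphi$ is found, which can only happen before the last round. Hence $\vdash[i]\varphi\to[i][i]\varphi$.

Axiom 2 now follows in the usual way. Choose $\psi$ with $\vdash\psi\leftrightarrow([i]\psi\to\varphi)$. The principles already established give $\vdash[i]\psi\to[i]\varphi$. Therefore $\vdash([i]\varphi\to\varphi)\to\psi$, and so
$$\vdash[i]([i]\varphi\to\varphi)\to[i]\psi.$$
Combining this with $\vdash[i]\psi\to[i]\varphi$ gives Axiom 2. ∎

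## 4 The Bounded Solovay Theorem

Fix a modal formula $A$ whose modalities are among $[0],\dots,[n]$. Let $\Psi$ be the set of formulas $B$ such that some $[i]B$ is a subformula of $A$. Let $\Phi$ consist of the subformulas of $A$ together with all $[i]B$ for $i\le n$ and $B\in\Psi$.

A *type* is a set $w\subseteq\Phi$ whose members, together with the negations of the other members of $\Phi$, are consistent in GLP. Put
$$w_i=\{B\in\Psi:[i]B\in w\}.$$
By Axiom 3, $w_0\subseteq\dots\subseteq w_n$. For types $w$ and $v$, define
$$w\,R_i\,v\quad\iff\quad w_j=v_j\text{ for all }j<i,\quad w_i\subsetneq v_i,\quad\text{and}\quad w_i\subseteq v.$$

**Lemma 6.**

(a) *If $B\in\Psi\setminus w_i$, there is a type $v$ with $w\,R_i\,v$ and $B\notin v$.*

(b) *If $u\,R_j\,w$ and $j>i$, then $u_i=w_i$, and $u$ and $w$ have the same $R_i$-successors.*

(c) *If $v$ is reached from $u$ by a nonempty chain of steps $R_j$, each with $j\ge i$, then $u_i\subseteq v$.*

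*Proof.* (a) Let $\Gamma$ be the conjunction of the following formulas:

- $[j]C$, for $j<i$ and $C\in w_j$;
- $\neg[j]C$, for $j<i$ and $C\in\Psi\setminus w_j$;
- $C$ and $[i]C$, for $C\in w_i$.

In GLP, the conjunction describing $w$ implies $[i]\Gamma$. If $\Gamma\wedge[i]B\wedge\neg B$ were inconsistent, then $[i]\Gamma$ would imply $[i]([i]B\to B)$, and hence $[i]B$. This contradicts $B\notin w_i$. Any type extending $\Gamma\wedge[i]B\wedge\neg B$ will serve as $v$.

(b) We have $u_l=w_l$ for all $l\le i$, and these sets determine the $R_i$-successors.

(c) The $i$-th component never shrinks along the chain. If the last step is $v'\,R_j\,v$, then $u_i\subseteq v'_i\subseteq v'_j\subseteq v$. ∎

**Theorem 7 (Bounded Solovay).** *Let $g_0,g_1,\dots$ be spaced budgets, and let $A$ be a modal formula.*

(a) *If $\mathrm{GLP}\vdash A$, then $\vdash A^*$ for every realization. Otherwise there is a realization under which $[0]A^*$ is false for all large $k$, so that $\nvdash A^*$.*

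(b) *If $A\in\mathrm{GLP}^S$, then under every realization $A^*$ is true for all large $k$. Otherwise there is a realization under which $A^*$ is false for all large $k$.*

*Proof.* The positive assertions follow from Proposition 5 and the truth of the theorems of PA. For the negative assertions, we first choose a root $r$.

- In case (a), $r$ is a new node. We put $r\,R_0\,v$ for every type $v$, and add no other edges.
- In case (b), $\neg A$ is consistent in GLP with all the formulas $[i]B\to B$ for $i\le n$ and $B\in\Psi$. So we may take $r$ to be a type with $A\notin r$ and $r_i\subseteq r$ for all $i\le n$.

The *nodes* are the types and $r$.

**The walk.** By the recursion theorem, there is a program as follows, in which $S_v$ denotes the formula "Walk$(k)$ returns $v$".

```
def Walk(k):
    w = r
    for i = 0, ..., n:                                  # phase i
        run the patient search from g_i, and after each round:
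            while this search has proved "not S_v" for some v with w R_i v:
                w = the first such v
    return w
```

The inner loop terminates, since an $R_i$-step between types enlarges the $i$-th component. Let $e_i$ be the position at the end of phase $i$. The following statements are provable in the sense of $\vdash$. In proving them we may assume that every $\neg S_v$ is listed.

**(W1)** Exactly one $S_v$ holds.

**(W2)** $S_w\to\neg[i]\neg S_v$, whenever $w\,R_i\,v$.

Indeed, $w$ is reached from $e_i$ by zero or more steps $R_j$ with $j>i$. By Lemma 6(b), $e_i\,R_i\,v$. If $[i]\neg S_v$ held, phase $i$ could not have ended at $e_i$.

**(W3)** $e_i=u\to[i]\neg S_u$, whenever $u\ne r$.

Indeed, the walk moved to $u$ in some phase $j\le i$, because it found a proof of $\neg S_u$.

**(W4)** $e_i=u\to[i]\big(S_u\vee\bigvee_vS_v\big)$, where $v$ ranges over the nodes reached from $u$ by a nonempty chain of steps $R_j$ with $j\ge i$.

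To see this, let $P$ say that the walk is at $u$ at some moment of phase $i$. The walk makes no move after the last round of a phase, since that round finds nothing new. The earlier phases take $2^{O(g_i)}$ steps, by spacing. Thus $P$ is recognized within $g_i^\circ$: simulate the walk, and accept at the first such moment. By (3.2), $\vdash P\to[i]P$. Also, $e_i=u$ provably implies $P$, and $P$ provably implies $S_u\vee\bigvee_vS_v$. This gives (W4).

**The realization.** Let $p^*$ be the disjunction of the $S_w$ over the types $w$ containing $p$. We claim that for every type $w$ and every $B\in\Phi$,
$$B\in w\ \Rightarrow\ \vdash S_w\to B^*,\qquad\qquad B\notin w\ \Rightarrow\ \vdash S_w\to\neg B^*.\tag{4.1}$$
We use induction on $B$. Variables are handled by (W1), and Boolean connectives by the consistency of $w$. Let $B=[i]C$.

Suppose that $B\notin w$. Lemma 6(a) gives a type $v$ with $w\,R_i\,v$ and $C\notin v$. By induction, $\vdash C^*\to\neg S_v$, so $\vdash[i]C^*\to[i]\neg S_v$. Now apply (W2).

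Suppose that $B\in w$. Argue in PA, assuming $S_w$, by cases on $u=e_i$. Since $w$ is reached from $u$ by steps $R_j$ with $j>i$, the node $u$ is a type and $C\in w_i=u_i$. By Lemma 6(c), every $v$ in (W4) contains $C$. By induction, $\vdash S_v\to C^*$ for each such $v$. It remains to deal with the disjunct $S_u$ in (W4).

- If $u\ne r$, then (W3) gives $[i]\neg S_u$.
- If $u=r$, we are in case (b). Then $C\in r_i\subseteq r$, so by induction $\vdash S_u\to C^*$.

In both cases $[i]C^*$ follows. This proves (4.1).

**The actual walk.** For all large $k$, the formula $S_r$ is true. Otherwise $S_w$ would be true for some $w\ne r$, and (W3) with $i=n$ would give a proof of the false sentence $\neg S_w$.

In case (b), (4.1) now shows that $A^*$ is false for all large $k$.

In case (a), choose a type $v$ with $A\notin v$. By (4.1), $\vdash[0]A^*\to[0]\neg S_v$. By (W2), $\vdash S_r\to\neg[0]\neg S_v$. Hence $[0]A^*$ is false for all large $k$. ∎

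The theorem also governs plain searches, which use a fixed budget and no stopping rule. Write modal formulas using $\neg,\wedge,\vee,\to$ and boxes. Call a formula *one-signed* if no modality occurs in it both positively and negatively. Given budgets $f_0,f_1,\dots$ and a realization of the variables, let $A^f$ be the result of reading each $[i]$ as $\Box_{f_i}$.

**Corollary 8 (Plain budgets).** *Suppose that $\vdash k^+\le f_0$, and that $\vdash(f_i^+)^+\le f_{i+1}$ for all $i$. Let $A$ be one-signed. Then:*

- *$\mathrm{GLP}\vdash A$ if and only if $\vdash A^f$ for every realization;*
- *$A\in\mathrm{GLP}^S$ if and only if, for every realization, $A^f$ is true for all large $k$.*

*Proof.* For each $i$, consider the *high* choice $g_i=f_i$ and the *low* choice $g_i=f_{i-1}^+$, where the low choice for $i=0$ is $k$. Any mixture of these choices is spaced. If $\vdash\varphi\to\psi$, then $\vdash[i]\varphi\to[i]\psi$, and so
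$$\text{low: }\ \vdash[i]\varphi\to\Box_{f_i}\psi,\qquad\qquad\text{high: }\ \vdash\Box_{f_i}\varphi\to[i]\psi.$$

Choose low for the positive modalities of $A$, and high for the others. By induction on occurrences of subformulas, $\vdash B^*\to B^f$ at positive occurrences and $\vdash B^f\to B^*$ at negative ones. In particular, $\vdash A^*\to A^f$. The opposite choices give $\vdash A^f\to A^*$. Apply the positive assertions of Theorem 7 to the first choice, and the negative assertions to the second. ∎

In the evaluating system, $f_i=k^{i+2}$ meets the hypothesis.

Given any theorem of GL, label its negative boxes $[0]$ and its positive boxes $[1]$. By Axiom 3, the result is a one-signed theorem of GLP. So every theorem of GL also has an analog with just two plain budgets.

*Remark.* In the ordinary system, polynomial gaps cannot validate Axiom 4 unless $\mathrm{NE}=\mathrm{coNE}$. Suppose that for each $\varphi$ there is $d$ with $\vdash\neg\Box_k\varphi\to\Box_{k^d}\neg\Box_k\varphi$. Given a language $L\in\mathrm{NE}$, let $\varphi$ say that the word coded by $k$ lies in $L$. Code words of length $m$ by padded numbers $k=2^{\Theta(m)}$, large enough that true instances of $\varphi$ have proofs of length at most $k$. A long word then lies outside $L$ exactly when $\neg\Box_k\varphi$ has a proof of length at most $k^d$. So the complement of $L$ is in $\mathrm{NE}$.

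## 5 Outcomes of Games Between Bounded Agents

**Definition 9.** A *system of searches* consists of finitely many searches $s$. Each has a level $\lambda(s)\in\{0,\dots,L-1\}$, a success formula $x_s$, a target $\tau_s$, and a Boolean formula $\varphi_s$, such that
$$\vdash x_s\leftrightarrow\Box_{h_{\lambda(s)}}\tau_s\qquad\text{and}\qquad\vdash\tau_s\leftrightarrow\varphi_s(x).$$
Here $x$ is the vector of all the $x_s$. The bounds $h_i$ must be of one of two kinds.

- *Plain:* each level has exactly one search, and $h_0\ll h_1\ll\cdots$ are budgets.
- *Patient:* a level may have any number of searches, and $h_i=g_i^\circ$ for spaced budgets $g_i$.

The recursion theorem realizes every choice of the $\varphi_s$. A target need only be provably equivalent to $\varphi_s(x)$, so the details of the agents' code are irrelevant. Nested provability statements are included, by counting each inner box as a further search.

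A *state* $b$ assigns 0 (OFF) or 1 (ON) to each search. A search $s$ is *violated* in $b$ if $b_s=1$ and $\varphi_s(b)$ is false. The procedure of Section 1.2 starts at the all-ones state. At each step it takes the lowest level with a violation, turns off the violated searches on that level, and turns on all searches on higher levels.

List the searches by increasing level. Each step then lowers the state lexicographically, so the procedure stops. Its last state is the only state it visits that has no violation.

**Theorem 10 (Outcomes).** *Consider a plain or patient system of searches, and let $b^0,\dots,b^T$ be the states visited by the procedure. Then $\vdash x\in\{b^0,\dots,b^T\}$, and $x=b^T$ for all large $k$.*

*Proof.* The second assertion follows from the first. A successful search has a true target, so for large $k$ the true state has no violation, and must therefore be $b^T$.

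Let $u$ assign values to the searches below level $i$, and let the formula $U$ say that $x$ agrees with $u$ there. Start the procedure at $u$ extended by ones. Let $\rho_i(u)$ be the list of states visited, up to and including the first state that has either no violation or a violation below level $i$. We prove
$$\vdash U\to x\in\rho_i(u)\tag{5.1}$$
for all $u$, by downward induction on $i$. The case $i=L$ is trivial, and the case $i=0$ is the first assertion of the theorem.

**Splitting the run.** The list $\rho_i(u)$ is a concatenation of pieces
$$\rho_{i+1}(u,v_0),\ \dots,\ \rho_{i+1}(u,v_m).$$
Here $v_0\supsetneq\dots\supsetneq v_m$ are the successive sets of level-$i$ searches that are on, and $v_0$ is the whole level. Let $e_t$ be the last state of piece $t$. By construction:

- A state that is not last in its piece has no violation on levels $\le i$.
- For $t<m$, the level-$i$ searches violated in $e_t$ are exactly those in $v_t\setminus v_{t+1}$.
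- The state $e_m$ has either no violation or a violation below level $i$.

Define the following formulas.

- $\Theta$ is the conjunction of $U$ and the targets of the lower searches that are on in $u$. It says that $U$ holds and that nothing below level $i$ is violated.
- $V_t$ says that the set of successful level-$i$ searches is one of $v_0,\dots,v_t$.
- $G_t=\bigwedge_{s\in v_t}x_s$, and $Z_t=\bigwedge_{s\in v_t}\tau_s$.

By the induction hypothesis, $U\wedge V_t$ provably places $x$ in one of the pieces $0,\dots,t$. So it suffices to show $\vdash U\to V_m$.

Every state in the pieces $0,\dots,t$, other than $e_t$, satisfies $\varphi_s$ for all $s\in v_t$. When $t=m$, so does $e_m$, unless it has a violation below level $i$. Therefore
$$\vdash\Theta\wedge V_t\wedge x\ne e_t\to Z_t\qquad\text{and}\qquad\vdash\Theta\wedge V_m\to Z_m.\tag{5.2}$$

**The plain case.** Let $s$ be the only search on level $i$. If $m=1$, then $V_m$ is a tautology.

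If $m=0$, then $V_m$ is $x_s$, and we must prove $\theta:=(U\to x_s)$. By (5.2),
$$\vdash\theta\wedge\Theta\to\tau_s.$$

Suppose first that $i>0$. The formula $U$ is recognized within $h_{i-1}$, by running all the lower searches. Also, $U$ implies that each target in $\Theta$ has a proof of length at most $h_{i-1}$. Lemma 2 and Closure give $\vdash U\to\Box_{\mathcal E(ch_{i-1})}\Theta$. By Closure again,
$$\vdash U\wedge\Box_{\sqrt k}\,\theta\to\Box_{\mathcal E(c'h_{i-1})}\tau_s.$$
The right side implies $x_s$, because $h_{i-1}\ll h_i$.

If $i=0$, then $U$ and $\Theta$ are empty conjunctions. Closure gives $\vdash\Box_{\sqrt k}\,\theta\to\Box_{c\sqrt k}\,\tau_s$. The right side again implies $x_s$, because $h_0\ge k$.

In both cases $\vdash\Box_{\sqrt k}\,\theta\to\theta$, and Lemma 3 gives $\vdash\theta$.

**The patient case.** By Proposition 5,
$$\vdash U\to[i]\Theta\qquad\text{and}\qquad\vdash G_t\leftrightarrow[i]Z_t.$$
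We show by induction on $t\le m$ that
$$\vdash U\wedge G_t\to V_t.\tag{5.3}$$
This is trivial for $t=0$. Suppose that it holds for all $r\le t$, where $t<m$. For each such $r$, (5.2) and (5.3) give
$$\vdash\Theta\wedge x\ne e_r\to([i]Z_r\to Z_r).$$
Necessitation and Löb's axiom (Axiom 2) then give
$$\vdash U\wedge[i](x\ne e_r)\to G_r.$$
If $s\in v_r\setminus v_{r+1}$, then $\varphi_s(e_r)$ is false. Hence $\vdash\tau_s\to x\ne e_r$, and so $\vdash x_s\to[i](x\ne e_r)$. Using (5.3) for $r$, we obtain
$$\vdash U\wedge x_s\to V_r.$$

Now argue under $U\wedge G_{t+1}$. Either the successful level-$i$ searches are exactly those in $v_{t+1}$, or some $s\in v_r\setminus v_{r+1}$ with $r\le t$ succeeds. Both alternatives imply $V_{t+1}$. This proves (5.3).

Finally, (5.2) and (5.3) give $\vdash\Theta\to([i]Z_m\to Z_m)$. By necessitation and Löb's axiom, $\vdash U\to G_m$. By (5.3), $\vdash U\to V_m$. ∎

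For DUPOC against CUPOD, the theorem gives (D,D) when $f\ll g$ and (C,C) when $g\ll f$. It gives (D,C) when both run the same patient search.

The theorem also explains why budgets play no role in FairBot's cooperation. Suppose that every $\varphi_s$ is monotone, and let $z$ be the greatest fixed point of $\varphi=(\varphi_s)$. Every visited state $b$ satisfies $b\ge z$, because $\varphi_s(b)=0$ then forces $z_s=0$. The last state satisfies $b\le\varphi(b)$, which implies $b\le z$. So the outcome is $z$, whatever the levels.

### 5.1 The Complexity of Prediction

With one level, the procedure takes at most one step per search. With many levels, prediction is much harder.

**Proposition 11.** *Given the formulas $\varphi_s$ of a plain system, listed by level, it is PSPACE-complete to decide whether the first search succeeds for all large $k$.*

*Proof.* The procedure runs in polynomial space. For hardness, write a quantified Boolean formula as $Q_1$, where
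$$Q_j=\forall y_j\,\neg Q_{j+1}\quad(j\le m),\qquad Q_{m+1}=\psi(y_1,\dots,y_m).$$
Use searches $z_1,y_1,\dots,z_m,y_m$, in increasing order of level. Let $z_{m+1}$ abbreviate $\psi(y_1,\dots,y_m)$, and put
$$d_j=\bigwedge_{l=j}^m\big(\neg y_l\wedge\neg(z_l\wedge z_{l+1})\big),\qquad d_{m+1}=\top.$$
Give $y_j$ the target $\neg d_{j+1}$. Give $z_j$ the target $\neg(d_{j+1}\wedge z_{j+1})$.

By downward induction, $d_j$ holds exactly when no search from $z_j$ onward is violated. While $d_j$ is false, no earlier search is violated.

We claim that if all searches from $z_j$ onward are on, then at the next state satisfying $d_j$, the value of $z_j$ is the value of $Q_j$ at the current $y_1,\dots,y_{j-1}$. Again use downward induction. The later searches first compute $Q_{j+1}$ with $y_j=1$. If it is true, $z_j$ is turned off. Otherwise $y_j$ is turned off, and they compute $Q_{j+1}$ with $y_j=0$. If that is true, $z_j$ is turned off. Once off, $z_j$ stays off until $d_j$ holds. So $z_j$ remains on exactly when both values of $Q_{j+1}$ are false. Taking $j=1$ completes the reduction. ∎

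### 5.2 Ramifications for Decision Theory

Consider any finite game with players $1,\dots,m$ and rational utilities $u_p$, and fix an order on each player's actions. Player $p$ lists all pairs $(a,v)$, where $a$ is one of its actions and $v$ is a value of $u_p$. The list is sorted by decreasing $v$, with ties broken by the order on actions. The player makes one search for each pair.

```
def Maximizer_p:
    for (a, v) in the list:
        if the search for "Trust_p and (p plays a) implies u_p >= v" succeeds:
            return a
    return the first action
```

Here $\mathrm{Trust}_p$ is the conjunction of $x_s\to\tau_s$ over the searches $s$ of the players $q>p$. These formulas are defined by downward recursion on $p$. They are true, so the agent receives any payoff that it proves for its chosen action. Apart from the trust hypothesis, this is the proof-based decision procedure developed informally by Slepnev, Nesov, Fallenstein and others.

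**Theorem 12 (Resources determine the order of moves).** *Suppose that these searches form a plain or patient system in which, for each $p$, all searches of player $p$ lie below all searches of player $p+1$. Then for all large $k$, the agents play the backward-induction outcome of the sequential game in which they move in the order $1,\dots,m$, with ties broken by the fixed orders on actions.*

*Proof.* By Theorem 10, it suffices to analyze the procedure. Start from any state in which all searches of the players $\ge p$ are on, and run until none of these searches is violated. The searches of earlier players are untouched during this time, since their trust hypotheses are false and their targets are therefore true.

We claim that, at the end, the players $\ge p$ play the backward-induction continuation of the earlier players' actions. We use downward induction on $p$.

Let $V(a)$ be the utility of $p$ if it plays $a$ and the later players continue by backward induction. Let $a^*$ be the first maximizer of $V$, and put $v^*=V(a^*)$.

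Every change to a search of $p$ turns on all searches of later players. So, by the induction hypothesis, whenever $\mathrm{Trust}_p$ holds during the run, the later players are playing their continuation of the current actions. Hence the search $(a,v)$ can be violated only if $V(a)<v$. In particular, $(a^*,v^*)$ stays on throughout.

At the end, let $(a,v)$ be the first search of $p$ that is on, so that $p$ plays $a$. Its target is true and $\mathrm{Trust}_p$ holds. Therefore
$$V(a)\ge v\ge v^*.$$
It follows that $v=v^*$ and that $a$ maximizes $V$. Since $(a,v^*)$ comes no later than $(a^*,v^*)$ in the list, $a=a^*$. This proves the claim, and the case $p=1$ is the theorem. ∎

In Chicken, the maximizer with fewer resources drives straight and the other swerves. In the Prisoner's Dilemma, maximizers with unequal resources both defect, although FairBots with unequal resources cooperate. The stronger maximizer can compute what the weaker one does, and so treats that action as fixed. The weaker one can prove this about it, and so gains the power to commit.

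## 6 Summary

Length-bounded provability at well-spaced patient bounds has exactly the logic GLP, and the same holds for one-signed formulas at well-spaced plain budgets. The outcome of any finite system of searches, of either kind in Definition 9, is given by one short procedure. For proof-based maximizers, that procedure is backward induction in order of increasing resources.

Some cases remain outside these results. Theorem 10 covers ties only for patient searches, and says nothing about plain budgets that are equal or close. "Close" means within a constant factor in the evaluating system, but it includes all polynomially related budgets in the ordinary system. The remark in Section 4 suggests that a general theory of that range will depend on open problems in proof complexity. We have also not estimated how large $k$ must be.
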